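\documentclass[11pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amssymb,amsmath,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Next}{\mathsf{Next}}
\newcommand{\Amb}{\mathsf{Amb}}
\newcommand{\Sat}{\mathsf{Sat}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\dimP}{\dim_{\mathrm P}}
\newcommand{\corn}{\hfill$\lrcorner$}

\title{Almost-sure periodicity of piecewise contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A piecewise contraction cuts its state space into finitely many cells and applies a different contraction on each of them. Such a map can have an aperiodic attractor, and even positive entropy, but almost all of them are expected to be asymptotically periodic. Beyond dimension one, this was known for special affine families, or under a hypothesis on the complexity of the iterated partitions. We prove it in every dimension, with no such hypothesis, for maps which need be neither affine nor injective. When the cells are defined by comparing Lipschitz functions with a threshold, the exceptional thresholds form a closed set of packing dimension zero. On a prescribed partition of Euclidean space with a thin boundary, almost every affine system and a prevalent smooth system are asymptotically periodic. The proof relies on a finite abstraction, and on a counting argument which shows that few parameters can share the same level of entropy. We also determine exactly how far exponential contraction can be weakened for threshold systems.
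\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Piecewise contractions and their uses}
Many dissipative systems are driven by a rule which inspects the current state, selects one of finitely many modes, and lets that mode act. When the modes are contractions, the resulting map is called a \emph{piecewise contraction}. Such maps describe servers which switch between buffers~\cite{CSR93}, networks of spiking neurons~\cite{Ces08}, and random walks whose transition matrix depends on the current distribution~\cite{Cha20}. Each mode alone has a globally attracting fixed point, so all the complexity comes from the switching.

This complexity is real. Already on the interval, two affine branches can produce a Cantor attractor~\cite{Hat82,LN18}. In the plane, a piecewise affine contraction can have positive topological entropy~\cite{KR06}.

\subsection*{The typical behaviour}
These examples need finely tuned parameters. The general expectation is that a typical piecewise contraction is \emph{asymptotically periodic}: it has finitely many periodic orbits, and every orbit converges to one of them. In the literature, the word `typical' is given two meanings.

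The first one is topological. Genericity of asymptotic periodicity has been established in every dimension, for several spaces of piecewise injective maps~\cite{CB11,JL25}. This does not say what happens when a parameter is drawn at random.

The second one is probabilistic, and asks for Lebesgue-almost every parameter in a family. It is well understood on the interval~\cite{NPR14,NPR18,Gai}. In higher dimension, it has been obtained for complex affine maps of the plane~\cite{BD09} and for affine maps on generic polyhedral partitions~\cite{GP24}. To our knowledge it has remained open for nonlinear maps, and even for general affine maps on a prescribed partition. The obstacle is that the available proofs need the number of itineraries to grow subexponentially, and this can fail.

\subsection*{Overview of the contributions}
We remove this obstacle. We attach to a system a finite graph, called the \emph{window graph}, which describes all its itineraries as soon as the attractor avoids the boundaries of the cells. Parameters for which this happens are called \emph{regular}, and the others \emph{exceptional}. Our main result (Theorem~\ref{th:main}) bounds the packing dimension of the set of exceptional parameters under a transversality condition alone. It has the following consequences.
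\begin{enumerate}[label=(\roman*)]
\item On any compact metric space, if the mode is chosen by comparing Lipschitz functions with a threshold, then the exceptional thresholds form a closed set of packing dimension zero (Theorem~\ref{th:threshold}).
\item Fix a partition of $\R^d$ whose boundary has box dimension less than $d$. Any Lipschitz contractions are regular on almost every translate of this partition. On the partition itself, affine contractions with any given linear parts are regular for almost every choice of their constant terms (Theorem~\ref{th:euclid}).
\item On such a partition, regularity is open, dense and prevalent among $C^r$ contractions (Theorem~\ref{th:smooth}).
\end{enumerate}
We then ask how much contraction is needed. Suppose that the last $n$ modes determine the state up to an error $\gamma_n$. We show that almost every threshold is regular whenever
\[
\sum_{n\ge1}\frac{\log(1/\gamma_n)}{n^2}=\infty,
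\]
and that, whenever the series converges, there is a system for which no threshold is regular (Theorem~\ref{th:rate}). Finally, for transversal semialgebraic families, we show that the probability of an $\omega$-regular property can be computed to any precision (Theorem~\ref{th:algo}).

\subsection*{Levels of entropy: the main tool}
We do not try to prove directly that entropy vanishes. Instead we group together nearby parameters whose entropies agree up to $\varepsilon$. By upper semicontinuity, the whole group has hardly more itineraries than any single one of its members. If the common entropy is large, then most itineraries of each member pass very close to a boundary, and such an itinerary almost determines the parameter. Distinct members therefore need essentially distinct itineraries, and there is room for only a few of them. High entropy thus restricts the parameter just as low entropy does.

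\subsection*{Related work}
The closest work is that of Gaiv\~ao and Pires~\cite{GP24}. They prove almost-sure asymptotic periodicity for families of locally bi-Lipschitz piecewise contractions of a compact metric space. Their criterion combines a transversality hypothesis with the vanishing of the multiplicity entropy, a quantity which measures how many cells of the iterated partitions meet at one point. They verify it for affine branches on generic polyhedral partitions. We need no hypothesis of the second kind and no injectivity, a single real parameter may move all the boundaries together, and we obtain a bound on the dimension. Exceptional sets of dimension zero were known for affine maps of the interval~\cite{LN18,Gai}.

Several of our ingredients are not new. That an attractor which avoids the boundaries consists of finitely many periodic orbits is classical, see~\cite{BD09,CGMU16}. Counting the itineraries of a whole neighbourhood of parameters, and concluding when they are few, is the method of~\cite{NPR18,Gai,GP24}; it is the first of the two cases in our main proof. Trading a translation of the branches for a translation of the partition is also used in~\cite{NPR18}. Our counterexample is built from Toeplitz sequences~\cite{JK69}. The new step is the treatment of large entropy.

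\subsection*{Organisation}
Section~\ref{sec:prelim} introduces the model. Section~\ref{sec:graph} builds the window graph, and Section~\ref{sec:main} proves the main theorem. Section~\ref{sec:appli} applies it to three classes of systems. Section~\ref{sec:rate} deals with slower contraction, and Section~\ref{sec:algo} with algorithms. The more technical proofs of Sections~\ref{sec:appli} and~\ref{sec:rate} are gathered in the Appendix.

\section{Preliminaries}\label{sec:prelim}

\subsection{The model}

\begin{defi}\label{def:family}
A \emph{family of switched maps} consists of: (i) two non-empty compact metric spaces, $X$ (the states) and $T$ (the parameters), (ii) a finite alphabet $A$, (iii) for each $a\in A$, a continuous map $f_a\colon X\times T\to X$, called a \emph{branch}, and (iv) closed sets $C_a\subseteq X\times T$ $(a\in A)$, called \emph{cells}, which cover $X\times T$.
\end{defi}

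We write $f_{a,t}=f_a(\cdot,t)$ and $C_{a,t}=\{x\mid (x,t)\in C_a\}$. The \emph{wall} at $t$ is $\Delta_t=\bigcup_{a\neq b}C_{a,t}\cap C_{b,t}$. A \emph{run} at $t$ is a finite or infinite sequence
\[
x_0\xrightarrow{a_1}x_1\xrightarrow{a_2}x_2\cdots
\qquad\text{with } x_{i-1}\in C_{a_i,t}\text{ and }x_i=f_{a_i,t}(x_{i-1}).
\]
The label $a_1a_2\ldots$ of an infinite run is an \emph{itinerary}. Several letters are allowed on the wall, so a statement about all runs holds for every way of breaking ties.

We write $L_n(t)$ for the set of labels of runs of length $n$ at $t$, and $L_n(U)=\bigcup_{t\in U}L_n(t)$ for $U\subseteq T$. A word is \emph{admissible} if it belongs to some $L_n(T)$. Every factor of the label of a run is the label of a run at the same parameter. Since the cells cover $X$, every finite run can be extended.

For $w=a_1\ldots a_n$ we let $f_{w,t}=f_{a_n,t}\circ\dots\circ f_{a_1,t}$. Note that
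\begin{equation}\label{eq:suffix}
f_{uv,t}(X)\subseteq f_{v,t}(X)\qquad\text{for all words }u,v.
\end{equation}

\begin{defi}
A \emph{rate} is a non-increasing sequence $\gamma=(\gamma_n)_{n\ge0}$ of positive reals tending to $0$. The family \emph{forgets at rate $\gamma$} if $\diam f_{w,t}(X)\le\gamma_{|w|}$ for every admissible word $w$ and every $t\in T$. It is a \emph{family of piecewise contractions} if one can take $\gamma_n=D\lambda^n$ with $D>0$ and $0<\lambda<1$.
\end{defi}

The latter holds in particular when all the maps $f_{a,t}$ are $\lambda$-Lipschitz. From now on, every family is assumed to forget at some rate $\gamma$.

\begin{exa}\label{ex:neurons}
Our running example is the network of $N$ leaky integrate-and-fire neurons studied in~\cite{Ces08}. A state $x\in\R^N$ lists the potentials, and neuron $j$ fires when $x_j$ reaches the threshold $t$. A letter $a\in\{0,1\}^N$ records which neurons fire, and
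\[
f_a(x)_i=\lambda(1-a_i)x_i+\sum_jW_{ij}a_j+I_i ,
\]
where $0<\lambda<1$, and the weights $W_{ij}$ and inputs $I_i$ are arbitrary reals. The branches are $\lambda$-Lipschitz for the supremum norm, and they preserve a large cube $X$. They are not injective when $a\ne0$, and the single parameter $t$ moves all $N$ boundaries at once.\corn
\end{exa}

\subsection{Small sets}
A set is \emph{$\rho$-separated} if its points are at pairwise distance greater than $\rho$. Let $\operatorname{sep}(Y,\rho)$ be the largest size of a $\rho$-separated subset of $Y$. The \emph{upper box dimension} of $Y$ is
\[
\limsup_{\rho\to0}\frac{\log\operatorname{sep}(Y,\rho)}{\log(1/\rho)},
\]
and it is enough to let $\rho$ range over a geometric sequence. The \emph{packing dimension} $\dimP Y$ is the infimum of those $s$ such that $Y$ is a countable union of sets of upper box dimension at most $s$. It bounds the Hausdorff dimension from above, see~\cite[Chapter~3]{Fal03}. In particular, a closed subset of $\R^e$ of packing dimension less than $e$ is Lebesgue-null and nowhere dense.

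\section{Construction of the window graph}\label{sec:graph}

In this section we identify the parameters for which a bounded part of the past determines the next letter. For a word $w$, let
\[
\Next_t(w)=\{a\in A\mid f_{w,t}(X)\cap C_{a,t}\neq\emptyset\}.
\]
This set is not empty. If a run at $t$ reads $w$ and then $a$, then $a\in\Next_t(w)$.

\begin{defi}
A word $w$ is \emph{ambiguous} at $t$ if $\Next_t(w)$ has at least two elements. We write $\Amb(w)$ for the set of such $t$. A parameter $t$ is \emph{regular at depth $n\ge1$} if no word of $L_n(t)$ is ambiguous at $t$. It is \emph{regular} if this holds for some $n$, and \emph{exceptional} otherwise. We write $E$ for the set of exceptional parameters.
\end{defi}

By~\eqref{eq:suffix}, regularity at depth $n$ implies regularity at every larger depth. We first record that admissibility and ambiguity cannot be created by a small change of parameter.

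\begin{lem}\label{lem:usc}
For every $t\in T$ and $n\ge1$ there is an open neighbourhood $U$ of $t$ such that $L_n(U)=L_n(t)$, and $\Next_{t'}(w)\subseteq\Next_t(w)$ for all $t'\in U$ and $w\in A^n$.
\end{lem}

\begin{proof}
For $w\in A^n$ and $a\in A$, the sets $\{t'\mid w\in L_n(t')\}$ and $\{t'\mid a\in\Next_{t'}(w)\}$ are projections of closed subsets of the compact space $X\times T$. Hence they are closed. There are finitely many of them, and we remove from $T$ those which do not contain $t$.
\end{proof}

\begin{defi}
Let $t$ be regular at depth $n$. The \emph{window graph} $\mathcal G_n(t)$ has vertex set $L_n(t)$. Its only edge out of $a_1\ldots a_n$ is labelled by the unique letter $b\in\Next_t(a_1\ldots a_n)$, and leads to $a_2\ldots a_nb$.
\end{defi}

The target is indeed a vertex, since a run labelled $a_1\ldots a_n$ can be extended, and only by $b$. The next proposition states that this graph is a correct abstraction.

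\begin{prop}\label{prop:graph}
Let $t$ be regular at depth $n$.
\begin{enumerate}[label=(\alph*)]
\item The itineraries at $t$ are the words formed by a vertex of $\mathcal G_n(t)$ followed by the labels of the infinite path leaving it. There are finitely many of them, and they are ultimately periodic.
\item There are finitely many periodic runs at $t$, and they avoid the wall. For every infinite run $(x_i)$ there are $i_0<|L_n(t)|$ and a periodic run $(p_i)_{i\ge i_0}$ with $d(x_i,p_i)\le\gamma_{i-i_0}$ for all $i\ge i_0$.
\item Every $t'$ close enough to $t$ is regular at depth $n$, and $\mathcal G_n(t')$ has the same cycles as $\mathcal G_n(t)$. In particular, $E$ is closed.
\end{enumerate}
\end{prop}

\begin{proof}
(a) After its first $n$ letters, a run has no choice but to follow the graph. Conversely, every vertex labels a run, which can be extended forever.

(b) Let $a_1a_2\ldots$ be the itinerary of $(x_i)$. The windows $a_{i+1}\ldots a_{i+n}$ enter a cycle at some index $i_0<|L_n(t)|$. Thus $a_{i_0+1}a_{i_0+2}\ldots=u^\omega$, where $u$ depends only on the vertex reached at time $i_0$. The compact sets $f_{u^k,t}(X)$ are nested and their diameters tend to $0$. They have a unique common point $p$, which is fixed by $f_{u,t}$. Put $p_{i_0}=p$, and $p_i=f_{a_i,t}(p_{i-1})$ for $i>i_0$.

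For $i\ge i_0+n$, the point $p_i$ lies in the image of $X$ by the window $a_{i-n+1}\ldots a_i$. This image meets no cell other than $C_{a_{i+1},t}$, so $p_i$ lies in that cell and outside the wall. By periodicity the same holds for all $i\ge i_0$, and $(p_i)$ is a periodic run. Both $x_i$ and $p_i$ lie in $f_{a_{i_0+1}\ldots a_i,t}(X)$, which gives the estimate. Only finitely many points $p$ arise in this way, and a periodic run which converges to $(p_i)$ coincides with it.

(c) Let $U$ be given by Lemma~\ref{lem:usc}, and let $t'\in U$. Then $L_n(t')\subseteq L_n(t)$, and $\Next_{t'}(w)=\Next_t(w)$ for all $w\in L_n(t)$. So $t'$ is regular at depth $n$, and $\mathcal G_n(t')$ is a subgraph of $\mathcal G_n(t)$. Let $w$ lie on a cycle of $\mathcal G_n(t)$. By induction and~\eqref{eq:suffix}, a run at $t'$ which starts in $f_{w,t'}(X)$ reads the labels of that cycle forever. Hence all the vertices of the cycle belong to $L_n(t')$.
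\end{proof}

Regularity also has a geometric meaning: the attractor does not touch the wall.

\begin{lem}\label{lem:attractor}
A parameter $t$ is exceptional iff some left-infinite run $\cdots\to x_{-1}\to x_0$ at $t$ satisfies $x_0\in\Delta_t$.
\end{lem}

\begin{proof}
The last $n$ letters of such a run form a word of $L_n(t)$ which is ambiguous at $t$. Conversely, let $t$ be exceptional. For each $n$, take a run of length $n$ whose label is ambiguous. Its last state is within $\gamma_n$ of two distinct cells. Extract a subsequence along which this pair of cells is constant, and along which the states and letters at each fixed distance from the end converge. Since cells are closed and branches are continuous, the limit is a left-infinite run which ends in both cells.
\end{proof}

\begin{exa}
Take one neuron in Example~\ref{ex:neurons}, with $f_0(x)=x/2+1$, $f_1(x)=0$ and $X=T=[0,2]$. For $t=5/4$ we have $L_2(t)=\{00,01,10\}$. The images of $X$ by these words are $[3/2,2]$, $\{0\}$ and $\{1\}$. So $t$ is regular at depth $2$, and the window graph is the cycle
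\[
00\xrightarrow{\ 1\ }01\xrightarrow{\ 0\ }10\xrightarrow{\ 0\ }00 .
\]
By Lemma~\ref{lem:attractor}, the exceptional thresholds are $0,1,\frac32,\frac74,\ldots$ and $2$.\corn
\end{exa}

\section{How many parameters are exceptional?}\label{sec:main}

Some condition on the parameter is necessary, since a family could be constant. We ask that each word, taken alone, be ambiguous only on a thin set.

\begin{defi}
Let $s\ge0$. A family is \emph{$s$-transversal} if there are $K\ge1$ and $0<\theta<1$ such that, for every admissible word $w$ of length $n\ge1$, the set $\Amb(w)$ can be covered by at most $K\theta^{-sn}$ sets of diameter at most $K\theta^n$.
\end{defi}

There are exponentially many words, so a union bound over all of them gives nothing in general. Nevertheless the exponent $s$ is inherited by $E$ without loss.

\begin{thm}\label{th:main}
In an $s$-transversal family, $E$ is closed and $\dimP E\le s$.
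\end{thm}

The proof uses two lemmas. We define the \emph{entropy} at $t$ as
\[
h(t)=\inf_{n\ge1}\frac1n\log|L_n(t)| .
\]
Thus $0\le h(t)\le\log|A|$, and $|L_n(t)|\ge e^{nh(t)}$ for \emph{every} $n$. The first lemma is an almost matching upper bound for a whole neighbourhood.

\begin{lem}\label{lem:upper}
If $h(t_0)<\eta$, there are an open neighbourhood $U$ of $t_0$ and a constant $M$ such that $|L_n(U)|\le Me^{\eta n}$ for all $n\ge1$.
\end{lem}

\begin{proof}
Choose $p$ with $|L_p(t_0)|\le e^{\eta p}$, and choose $U$ with $L_p(U)=L_p(t_0)$ by Lemma~\ref{lem:usc}. A word of $L_n(U)$ splits into $\lfloor n/p\rfloor$ words of $L_p(t_0)$ and fewer than $p$ further letters. So $M=|A|^p$ is suitable.
\end{proof}

The second lemma says that growth has to come from ambiguity. We call a word $a_1\ldots a_{2m}$ \emph{critical} at $t$ if at least one of its $m$ windows $a_{i+1}\ldots a_{i+m}$, $0\le i<m$, is ambiguous at $t$.

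\begin{lem}\label{lem:critical}
At most $|L_m(t)|$ words of $L_{2m}(t)$ are not critical at $t$.
\end{lem}

\begin{proof}
In such a word, $a_{i+m+1}$ is the only element of $\Next_t(a_{i+1}\ldots a_{i+m})$, for each $0\le i<m$. The word is therefore determined by its first $m$ letters.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The set $E$ is closed by Proposition~\ref{prop:graph}. Fix $\varepsilon>0$, and split $E$ into the levels
\[
E_q=\{t\in E\mid q\varepsilon\le h(t)<(q+1)\varepsilon\},\qquad q=0,1,2,\ldots
\]
Fix $q$ and $t_0\in E_q$. Lemma~\ref{lem:upper} gives $U$ and $M$ with
\begin{equation}\label{eq:upper}
|L_n(U)|\le Me^{(q+1)\varepsilon n}\qquad\text{for all }n\ge1 .
\end{equation}
Let $m\ge1$, and let $S$ be a $K\theta^m$-separated subset of $E_q\cap U$. A set of diameter at most $K\theta^m$ contains at most one point of $S$. By transversality,
\begin{equation}\label{eq:few}
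|S\cap\Amb(v)|\le K\theta^{-sm}\qquad\text{for every }v\in L_m(U).
\end{equation}
We bound $|S|$ by distinguishing two cases.

\smallskip\noindent\textbf{Case $q\le1$.}
Every $t\in S$ is exceptional, so it lies in $\Amb(v)$ for some $v\in L_m(U)$. By~\eqref{eq:upper} and~\eqref{eq:few},
\[
|S|\le KM\,e^{2\varepsilon m}\,\theta^{-sm}.
\]

\smallskip\noindent\textbf{Case $q\ge2$.}
Let $t\in S$. Since $h(t)\ge q\varepsilon$, the set $L_{2m}(t)$ has at least $e^{2q\varepsilon m}$ elements. By Lemma~\ref{lem:critical} and~\eqref{eq:upper}, the number of those which are not critical at $t$ is at most
\[
Me^{(q+1)\varepsilon m}\le Me^{-\varepsilon m}\,e^{2q\varepsilon m}.
\]
Assume that $m$ is so large that $e^{\varepsilon m}\ge2M$. Then at least $\frac12e^{2q\varepsilon m}$ words of $L_{2m}(t)$ are critical at $t$.

We now count the pairs $(t,w)$ such that $t\in S$, $w\in L_{2m}(t)$, and $w$ is critical at $t$. There are at least $\frac12|S|e^{2q\varepsilon m}$ of them. On the other hand, applying~\eqref{eq:few} to each of its $m$ windows, a word of $L_{2m}(U)$ occurs in at most $mK\theta^{-sm}$ pairs. Hence
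\[
\tfrac12|S|\,e^{2q\varepsilon m}\le Me^{2(q+1)\varepsilon m}\cdot mK\theta^{-sm},
\qquad\text{that is,}\qquad
|S|\le2mKM\,e^{2\varepsilon m}\,\theta^{-sm}.
\]

\smallskip
In both cases, $E_q\cap U$ has upper box dimension at most $s+2\varepsilon/\log(1/\theta)$. As $T$ has a countable basis, countably many such sets cover $E$. So $\dimP E\le s+2\varepsilon/\log(1/\theta)$, and we let $\varepsilon$ tend to $0$.
\end{proof}

\begin{rem}
A regular parameter has entropy zero. The vanishing of the entropy outside a set of dimension at most $s$ is thus a consequence of the theorem.
\end{rem}

\section{Application to several classes of piecewise contractions}\label{sec:appli}

It remains to check transversality. This concerns one word at a time, and involves no dynamics.

\subsection{Threshold systems}
In a \emph{threshold system}, $T$ is a compact interval, and we are given Lipschitz functions $\varphi_1,\ldots,\varphi_r\colon X\to\R$. The alphabet is $A=\{0,1\}^r$, the branches do not depend on $t$, and
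\[
C_{a,t}=\{x\mid \varphi_j(x)\ge t\text{ if }a_j=1,\text{ and }\varphi_j(x)\le t\text{ if }a_j=0\}.
\]
Different letters may have the same branch. Thresholds of the form $t+c_j$ are obtained by subtracting $c_j$ from $\varphi_j$.

\begin{thm}\label{th:threshold}
In a threshold system of piecewise contractions, the exceptional thresholds form a closed set of packing dimension zero.
\end{thm}

\begin{proof}
Let $I_j(w)$ be the smallest interval containing $\varphi_j(f_w(X))$. The set $f_w(X)$ meets two cells which differ in coordinate $j$ iff it contains a point where $\varphi_j\ge t$ and a point where $\varphi_j\le t$. Thus
\begin{equation}\label{eq:amb}
\Amb(w)=T\cap\bigcup_{j=1}^rI_j(w).
\end{equation}
If $w$ is admissible, each $I_j(w)$ has length at most $\Lambda D\lambda^{|w|}$, where $\Lambda$ is a Lipschitz constant for all the $\varphi_j$. The family is therefore $0$-transversal, and Theorem~\ref{th:main} applies.
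\end{proof}

Note that $X$ is an arbitrary compact metric space, possibly of infinite dimension. The conclusion cannot be improved to countability, because two affine branches of the interval already give uncountably many thresholds with a Cantor attractor~\cite{Hat82,LN18}.

\begin{exa}\hfill
\begin{enumerate}
\item Consider the network of Example~\ref{ex:neurons}, with any number of neurons, any weights and any inputs. For every threshold outside a closed set of dimension zero, it produces only finitely many spike trains from $X$, and all of them are ultimately periodic.
\item In the irreducible Markov influence systems of Chazelle~\cite{Cha20}, $X$ is the simplex of distributions on $N\ge2$ states and the $\varphi_j$ are linear. The branches are $f_a(x)=xS_a$, where $S_a$ is an irreducible stochastic matrix with positive diagonal. Every product of $N-1$ such matrices is positive, and so contracts $X$ for the $\ell^1$ distance. Chazelle proves that periodicity is typical. Theorem~\ref{th:threshold} shows that the exceptional set has dimension zero.\corn
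\end{enumerate}
\end{exa}

\subsection{Partitions of Euclidean space}
Let $0\le s<d$. An \emph{$s$-partition} of $\R^d$ is a finite cover by closed sets $(P_a)_{a\in A}$ such that every bounded part of $\Delta=\bigcup_{a\ne b}P_a\cap P_b$ has upper box dimension at most $s$. Polyhedral partitions are $(d-1)$-partitions, and so are partitions bounded by finitely many Lipschitz hypersurfaces.

Let $(f_a)_{a\in A}$ be maps of $\R^d$ which are $\lambda$-Lipschitz for some fixed norm, with $0<\lambda<1$. Every closed ball centred at $0$ of radius at least $\max_a|f_a(0)|/(1-\lambda)$ is invariant, and contains every bounded left-infinite run. By Lemma~\ref{lem:attractor}, regularity does not depend on which of these balls is taken as $X$. We may therefore call the system itself regular or exceptional. If it is regular, Proposition~\ref{prop:graph} shows that every orbit in $\R^d$ converges exponentially fast to one of finitely many periodic orbits.

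\begin{thm}\label{th:euclid}
Let $(P_a)$ be an $s$-partition of $\R^d$, and let $(f_a)$ be as above. Each of the following sets is closed, Lebesgue-null and nowhere dense.
\begin{enumerate}[label=(\roman*)]
\item The set of $v\in\R^d$ such that $(f_a)$ is exceptional on the partition $(P_a+v)$. Its packing dimension is at most $s$.
\item Given any matrices $M_a$ of operator norm at most $\lambda$, the set of $(b_a)\in(\R^d)^A$ such that the branches $x\mapsto M_ax+b_a$ are exceptional on $(P_a)$. Its packing dimension is at most $d|A|-(d-s)$.
\item If $\lambda<1/2$, the set of $v\in\R^d$ such that $(f_a+v)$ is exceptional on $(P_a)$. Its packing dimension is at most $s$.
\end{enumerate}
\end{thm}

In each case, $d$ coordinates of the parameter move the end point of every long word at a speed bounded from below, relative to the partition. The parameters which put that point near $\Delta$ then form a set no thicker than $\Delta$ in those coordinates. The proof is in Appendix~\ref{app:appli}.

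\subsection{Smooth branches on a fixed partition}
For nonlinear branches there is no preferred finite-dimensional family, and the natural meaning of `almost every' is prevalence~\cite{Chr72,HSY92}. A Borel subset $Y$ of a separable Banach space is \emph{shy} if some compactly supported Borel probability measure gives mass $0$ to every translate of $Y$. A property is \emph{prevalent} if it fails only on a shy set. We use two facts from~\cite{HSY92}: a countable union of shy sets is shy, and a shy set has empty interior.

Let $X\subseteq\R^d$ be a closed Euclidean ball, and let $r\ge1$ be an integer. We write $\mathcal C^r$ for the open subset of $C^r(X,\R^d)^A$ made of the tuples $(f_a)$ such that each $f_a$ maps $X$ into its interior and satisfies $\max_X\|Df_a\|<1$.

\begin{thm}\label{th:smooth}
For every $s$-partition of $\R^d$, the exceptional tuples form a shy and relatively closed subset of $\mathcal C^r$. Regularity is thus open, dense and prevalent in $\mathcal C^r$.
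\end{thm}

The idea is to perturb $f_a$ by a polynomial approximation of $(I-Df_a)v$. To first order, this translates the end point of every long word by approximately $v$, whatever the contraction ratio. The proof is also in Appendix~\ref{app:appli}.

\section{How fast must the past be forgotten?}\label{sec:rate}

Proposition~\ref{prop:graph} holds for every rate of forgetting, whereas Theorem~\ref{th:threshold} uses an exponential rate. One could hope that any reasonably fast rate is enough for almost-sure regularity. This is false, and the frontier is very close to the exponential.

\begin{thm}\label{th:rate}
Let $\gamma$ be a rate with $\gamma_0\le1$.
\begin{enumerate}[label=(\roman*)]
\item If $\sum_{n\ge1}n^{-2}\log(1/\gamma_n)=\infty$, then in every threshold system which forgets at rate $\gamma$, Lebesgue-almost every threshold is regular.
\item Otherwise, there is a threshold system which forgets at rate $\gamma$, with $T=[0,1]$ and $1$-Lipschitz branches, such that at every threshold some run converges to no periodic run.
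\end{enumerate}
\end{thm}

For instance, a rate equal to $\exp(-n/\log n)$ for large $n$ is sufficient. The rates $\exp(-n/\log^2n)$ and $\exp(-n^{0.99})$ are not.

Let us explain where the series comes from. For (i), we repeat the count of Section~\ref{sec:main} at each length $m=2^k$. Each further binary digit of an exceptional threshold which is revealed by windows of length $m$ lowers the available entropy by about $1/m$. The total entropy is finite, so not all digits can be revealed in this way.

For (ii), we build a system which keeps rewriting the binary digits of its own threshold. A digit which must be readable in every window of length $m$ uses a fraction $1/m$ of the time steps. When the series converges, there is enough time for all the digits. Both proofs are given in Appendix~\ref{app:rate}.

\section{Decidability results}\label{sec:algo}

A family is \emph{semialgebraic} if $X\subseteq\R^d$, $T=[0,1]^e$, and $X$, the cells and the graphs of the branches are defined by first-order formulas over the ordered field of reals, with rational coefficients. A \emph{property} is a set $P\subseteq A^\omega$. We write $\Sat(P)$ for the set of parameters at which every itinerary belongs to $P$.

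\begin{thm}\label{th:algo}
Consider a semialgebraic family which is $s$-transversal for some $s<e$.
\begin{enumerate}[label=(\roman*)]
\item For every property $P$, the set $\Sat(P)$ is Lebesgue-measurable. It has measure $1$ iff it is comeagre.
\item Given a rational parameter $t$ and an $\omega$-regular property $P$, an algorithm which halts exactly when $t$ is regular decides whether $t\in\Sat(P)$.
\item Given an $\omega$-regular property $P$ and a rational $\varepsilon>0$, the measure of $\Sat(P)$ can be computed up to $\varepsilon$.
\end{enumerate}
\end{thm}

\begin{proof}
The conditions $w\in L_n(t)$ and $a\in\Next_t(w)$ are first-order. By Tarski's quantifier elimination (see~\cite{BPR06}), we can compute a partition of $T$ into finitely many semialgebraic pieces on which they are constant, for all $w\in A^n$ and $a\in A$. On a piece which is regular at depth $n$, the itineraries form a fixed, computable, finite set of ultimately periodic words, by Proposition~\ref{prop:graph}. The parameters which are regular at depth $n$ therefore split into two semialgebraic sets, $Y_n\subseteq\Sat(P)$ and $N_n\subseteq T\setminus\Sat(P)$. These are computable when $P$ is $\omega$-regular. Trying $n=1,2,\ldots$ gives~(ii).

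By Theorem~\ref{th:main}, the complement $E$ of $\bigcup_n(Y_n\cup N_n)$ is both null and meagre. A semialgebraic set is null iff it has empty interior, iff it is meagre. So both conditions in~(i) are equivalent to all the sets $N_n$ having empty interior.

For~(iii), enumerate the dyadic cubes contained in some $Y_n$, and those contained in some $N_n$. The volumes of the two unions are lower bounds for the measures of $\Sat(P)$ and of its complement. Their sum tends to $1$, because semialgebraic sets have null boundary and $E$ is null. We stop when it exceeds $1-\varepsilon$.
\end{proof}

\section{Conclusion}

We have shown that piecewise contractions are almost surely asymptotically periodic in every dimension. Transversality alone is enough, and no assumption on entropy, multiplicity or injectivity is needed. For threshold systems the exceptional set has dimension zero, and we have found the exact rate of forgetting needed for it to be null.

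Some questions are left open. For nonlinear branches with contraction ratio at least $1/2$, we move the partition or use polynomial perturbations, and we do not know whether adding generic constants to the branches is always enough. Our argument also gives no bound on the depth of regularity at a typical parameter. Such a bound would turn Theorem~\ref{th:algo} into a complexity result.

\appendix

\section{Details for Section~\ref{sec:appli}}\label{app:appli}

Theorems~\ref{th:euclid} and~\ref{th:smooth} both rest on the following criterion.

\begin{lem}\label{lem:steer}
Let $(P_a)$ be an $s$-partition of $\R^d$. Consider a family in which $X\subseteq\R^d$ is a closed ball, $T=T_1\times T_2$ is a compact subset of $\R^e\times\R^d$ with $e\ge0$, the cells are $C_{a,t}=P_a\cap X$, and all the maps $f_{a,t}$ are $\lambda$-Lipschitz with $0<\lambda<1$. Fix $x_*\in X$ and put $g_w(t)=f_{w,t}(x_*)$. Assume that there are $c,C>0$ such that
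\begin{equation}\label{eq:steer}
|g_w(u,v)-g_w(u',v')|\ge c\,|v-v'|-C|u-u'|-C\lambda^{|w|}
\end{equation}
for all non-empty words $w$ and all $(u,v),(u',v')\in T$. Then $\dimP E\le e+s$.
\end{lem}

\begin{proof}
Fix $s'>s$. Let $|w|=n$ and $t\in\Amb(w)$. Then $f_{w,t}(X)$ contains a point of some $P_a$ and a point of some $P_b$, with $a\ne b$. The segment which joins them lies in $X$. It meets $\Delta$, since otherwise the sets $P_{a'}$ would cut it into finitely many disjoint closed sets, two of them non-empty. So $g_w(t)$ is within distance $\lambda^n\diam X$ of $\Delta\cap X$.

This neighbourhood of $\Delta\cap X$ can be covered by $O(\lambda^{-s'n})$ pieces of diameter $O(\lambda^n)$. The set $T_1$ can be covered by $O(\lambda^{-en})$ pieces of diameter $\lambda^n$. Take two parameters of $\Amb(w)$ whose first components lie in a common piece, and whose images by $g_w$ lie in a common piece. By~\eqref{eq:steer}, they are at distance $O(\lambda^n)$. None of the implied constants depends on $w$, so the family is $(e+s')$-transversal with $\theta=\lambda$. We apply Theorem~\ref{th:main} and let $s'$ tend to $s$.
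\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:euclid}]
It is enough to prove closedness and the bound on the dimension inside each compact box of parameters. On such a box, one ball $X$ is suitable for all the parameters. We check~\eqref{eq:steer} in each case, writing $n=|w|$.

(i) In the coordinate $y=x-v$, the partition is $(P_a)$ and the branches are $y\mapsto f_a(y+v)-v$. Hence $g_w(v)=f_w(x_*+v)-v$, and
\[
|g_w(v)-g_w(v')|\ge(1-\lambda^n)|v-v'|\ge|v-v'|-\lambda^n\diam T .
\]

(ii) The linear map $J\colon v\mapsto((M_a-I)v)_{a\in A}$ is injective, because $\|M_a\|<1$. Choose a complement $V$ of its image in $(\R^d)^A$; it has dimension $e=d|A|-d$. Write $b=u+Jv$ with $u\in V$, and put $f^u_a(x)=M_ax+u_a$. The branch with parameter $b$ is then $y\mapsto f^u_a(y+v)-v$, so that
\[
g_w(u,v)=f^u_w(x_*+v)-v .
\]
Replacing $u$ by $u'$ moves this point by at most $\max_a|u_a-u'_a|/(1-\lambda)$. Together with the estimate of~(i), this gives~\eqref{eq:steer}.

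(iii) Let $x_i$ and $x'_i$ be the images of $x_*$ by the first $i$ letters of $w$, for the parameters $v$ and $v'$. By induction, $|x_i-x_i'|\le|v-v'|/(1-\lambda)$. Therefore
\[
|x_n-x'_n|\ge|v-v'|-\lambda|x_{n-1}-x'_{n-1}|\ge\frac{1-2\lambda}{1-\lambda}\,|v-v'| .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:smooth}]
Let $\mathcal E$ be the set of exceptional tuples. A convergent sequence in $\mathcal C^r$, together with its limit, is a compact parameter space with a uniform contraction ratio. By Proposition~\ref{prop:graph}(c), $\mathcal E$ is closed in $\mathcal C^r$. Since the ambient space is separable, it remains to find, around each $f^0\in\mathcal C^r$, an open ball $\mathcal N$ such that $\mathcal E\cap\mathcal N$ is shy.

Let $\lambda_0=\max_a\max_X\|Df^0_a\|$, let $\lambda=(1+\lambda_0)/2$, and let $\eta=(1-\lambda)/4$. Choose $\mathcal N\subseteq\mathcal C^r$ so small that every $f\in\mathcal N$ satisfies $\|Df_a-Df^0_a\|\le\eta$ on $X$. Then $\|Df_a\|\le\lambda$. By the Weierstrass theorem, there are matrix-valued polynomials $p_a$ with
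\[
\|p_a-(I-Df^0_a)\|\le\eta\quad\text{on }X .
\]
For $v\in\R^d$, write $pv$ for the tuple of maps $x\mapsto p_a(x)v$.

Fix any $F\in C^r(X,\R^d)^A$. We claim that the set of $v$ with $F+pv\in\mathcal E\cap\mathcal N$ is Lebesgue-null. The open set $\{v\mid F+pv\in\mathcal N\}$ is a countable union of closed balls. Let $T$ be one of them, and consider the family $f_{a,v}=F_a+p_av$ for $v\in T$.

Given $w=a_1\ldots a_n$, let $x_0$ be the centre of $X$, let $x_i=f_{a_i,v}(x_{i-1})$, and let $Y_i$ be the derivative of $x_i$ with respect to $v$. Writing $D_i=Df_{a_i,v}(x_{i-1})$, we have $Y_0=0$ and
\[
Y_i-I=D_i(Y_{i-1}-I)+\bigl(p_{a_i}(x_{i-1})+D_i-I\bigr).
\]
The last bracket has norm at most $2\eta$. Hence $\|Y_n-I\|\le\lambda^n+2\eta/(1-\lambda)=\lambda^n+\frac12$. Integrating along a segment of $T$, we get
\[
|g_w(v)-g_w(v')|\ge\tfrac12|v-v'|-\lambda^n\diam T .
\]
By Lemma~\ref{lem:steer}, the exceptional $v\in T$ form a set of dimension at most $s<d$. This proves the claim.

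Consequently, the image by $v\mapsto pv$ of the uniform distribution on the unit ball gives mass $0$ to every translate of $\mathcal E\cap\mathcal N$.
\end{proof}

\section{Details for Section~\ref{sec:rate}}\label{app:rate}

Since $\log(1/\gamma_n)$ is non-negative and non-decreasing, grouping the terms into dyadic blocks gives
\begin{equation}\label{eq:cond}
\sum_nn^{-2}\log(1/\gamma_n)=\infty\quad\Longleftrightarrow\quad\sum_k2^{-k}\log(1/\gamma_{2^k})=\infty .
\end{equation}

\subsection{When the series diverges}
After an affine change of the threshold and of the $\varphi_j$, we may assume that $T=[0,1]$. Let $\Lambda$ be a Lipschitz constant for the $\varphi_j$, and put $\ell_k=\lceil\log_2(1/\gamma_{2^k})\rceil$.

The \emph{nodes of level $k$} are the closed dyadic subintervals of $T$ of length $2^{-\ell_k}$. Each node of level $k\ge1$ is a \emph{child} of the unique node of level $k-1$ which contains it. Nodes of different levels are regarded as different, even if they are equal as sets. A node is \emph{live} if it meets $E$. For a node $J$ of level $k$ we put
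\[
Z(J)=|L_{2^{k+1}}(J)|\ge1 .
\]
If $v$ is admissible of length $2^k$, each interval $I_j(v)$ has length at most $2\Lambda2^{-\ell_k}$. By~\eqref{eq:amb}, $\Amb(v)$ meets at most $K=r(2\Lambda+2)$ nodes of level $k$.

\begin{lem}\label{lem:tree}
Let $J$ be a node of level $k-1$, and let $m=2^k$. Then
\[
\sum_{J'\text{ live child of }J}Z(J')\le K(m+1)\,Z(J)^2 .
\]
\end{lem}

\begin{proof}
Here $Z(J)=|L_m(J)|$ and $Z(J')=|L_{2m}(J')|$. Every live child meets $\Amb(v)$ for some $v\in L_m(J)$. So there are at most $KZ(J)$ live children.

Call a word of $L_{2m}(J')$ \emph{critical for $J'$} if it is critical at some point of $J'$. Suppose that a window $v$ satisfies $\Amb(v)\cap J'=\emptyset$. By~\eqref{eq:amb}, each interval $I_j(v)$ lies entirely on one side of $J'$, so $\Next_t(v)$ is the same singleton for all $t\in J'$. As in Lemma~\ref{lem:critical}, a word which is not critical for $J'$ is then determined by its first $m$ letters. Such words contribute at most $Z(J)$ for each live child, and at most $KZ(J)^2$ in all.

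On the other hand, $|L_{2m}(J)|\le Z(J)^2$, and each word of $L_{2m}(J)$ is critical for at most $mK$ children. Critical words thus contribute at most $mKZ(J)^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rate}(i)]
We put weights on the live nodes. Those of level $0$ get weight $\mu=1$. If $J'$ is a live node of level $k\ge1$, its parent $J$ is live, and we let
\[
\mu(J')=\mu(J)\,\frac{Z(J')}{K(2^k+1)Z(J)^2}.
\]
By Lemma~\ref{lem:tree}, the fraction is at most $1$, and the total weight of each level is at most $2^{\ell_0}$.

Let $t\in E$, and let $J_0\supseteq J_1\supseteq\cdots$ be nodes containing $t$, one of each level. Put $z_k=\log_2Z(J_k)\ge0$ and
\[
c_k=\log_2\frac{\mu(J_{k-1})}{\mu(J_k)}=2z_{k-1}-z_k+\log_2\bigl(K(2^k+1)\bigr)\ge0 .
\]
After division by $2^k$, the terms in $z$ telescope:
\[
\sum_{k=1}^n\frac{c_k}{2^k}=z_0-\frac{z_n}{2^n}+\sum_{k=1}^n\frac{\log_2\bigl(K(2^k+1)\bigr)}{2^k}.
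\]
The right-hand side is bounded above independently of $n$. Since $\log_2(1/\mu(J_k))=c_1+\dots+c_k$, we obtain
\[
\sum_{k\ge1}2^{-k}\log_2\bigl(1/\mu(J_k)\bigr)=2\sum_{k\ge1}2^{-k}c_k<\infty .
\]
By~\eqref{eq:cond}, however, $\sum_k2^{-k}(\ell_k-k)=\infty$. So $\mu(J_k)\ge2^{k-\ell_k}$ for infinitely many $k$.

The live nodes of level $k$ and of weight at least $2^{k-\ell_k}$ have total length at most $2^{\ell_0-k}$. Every $t\in E$ lies in such a node for infinitely many $k$. By the Borel--Cantelli lemma, $E$ is null.
\end{proof}

\subsection{When the series converges}
The state of our system is simply its own past. Let $A=\{0,1\}^2$ and $X=A^{\N}$. For distinct $x,x'\in X$, let $d(x,x')=\gamma_N$, where $N$ is the length of their longest common prefix. This is a compact ultrametric space. The branch $f_a$ writes the letter $a$ in front of $x$. It is $1$-Lipschitz, and $\diam f_w(X)=\gamma_{|w|}$. It remains to define $\varphi_1$ and $\varphi_2$.

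The first coordinate of the letters serves as a clock. Let $\val(n)$ be the exponent of $2$ in a non-zero integer $n$. Put $\alpha_n=\val(n)\bmod2$ for $n\ne0$, and $\alpha_0=0$.

\begin{lem}\label{lem:sync}
If $\alpha_{n-i}=\alpha_{n'-i}$ for all $1\le i\le2^{k+1}$, then $n\equiv n'\pmod{2^k}$. In particular, $(\alpha_n)_{n\ge1}$ is not ultimately periodic.
\end{lem}

\begin{proof}
Suppose that $n\ne n'$ and $j=\val(n-n')<k$. Among $n-1,\ldots,n-2^{j+2}$ there is an integer $z$ with $\val(z)=j+1$. Then $\val(z+n'-n)=j$, so $\alpha_z\ne\alpha_{z+n'-n}$, a contradiction. An eventual period would therefore be divisible by every power of $2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rate}(ii)]
Put $\delta_k=\gamma_{2^{k+2}}$ and $B_k=\lceil\log_2(1/\delta_k)\rceil$. The sequence $(B_k)$ is non-decreasing. By~\eqref{eq:cond}, there is $k_0$ with $\sum_{k\ge k_0}B_k2^{-k}\le1$. We can thus choose pairwise disjoint sets $R_{k,i}\subseteq\Z$, for $k\ge k_0$ and $1\le i\le B_k$, such that $R_{k,i}$ is a residue class modulo $2^k$. Indeed, the earlier stages use $\sum_{k_0\le j<k}B_j2^{k-j}\le2^k-B_k$ of the classes modulo $2^k$.

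The second coordinate of the letters stores the threshold. For each $t\in[0,1]$, fix a binary expansion $t=\sum_{i\ge1}t_i2^{-i}$. For $n\in\Z$, let $\beta^t_n=t_i$ if $n\in R_{k,i}$, and let $\beta^t_n=1$ if $n$ lies in none of these classes. Put $y^t_n=(\alpha_n,\beta^t_n)$. For $n\ge1$, put
\[
x^{t,n}=y^t_{n-1}\,y^t_{n-2}\,y^t_{n-3}\ldots\in X .
\]
On these states we define
\begin{align*}
\varphi_1(x^{t,n})&=t+(2\alpha_n-1)\,\delta_{\val(n)},\\
\varphi_2(x^{t,n})&=
\begin{cases}
t+(2\beta^t_n-1)\,\delta_k&\text{if }n\in R_{k,i}\text{ for some }k,i,\\
t&\text{otherwise.}
\end{cases}
\end{align*}
We call the terms added to $t$ the \emph{offsets}.

Let us check that these functions are well defined and Lipschitz. Assume that $x^{t,n}$ and $x^{t',n'}$ share their first $N\ge2^{k_0+1}$ letters. Take $k\ge k_0$ with $2^{k+1}\le N<2^{k+2}$, so that $\delta_k\le\gamma_N$. By Lemma~\ref{lem:sync}, $n\equiv n'\pmod{2^k}$. Each class $R_{k,i}$ contains one of $n-1,\ldots,n-2^k$, and is invariant under translation by $n'-n$. Hence $t_i=t'_i$ for all $i\le B_k$, and $|t-t'|\le\delta_k$. We now compare the offsets.
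\begin{itemize}
\item If $\val(n)<k$, then $\val(n')=\val(n)$, and the two offsets of $\varphi_1$ are equal. Otherwise both have absolute value at most $\delta_k$.
\item If one of $n,n'$ lies in a class $R_{j,i}$ with $j\le k$, then so does the other. As $i\le B_j\le B_k$, the two offsets of $\varphi_2$ are equal. Otherwise both have absolute value at most $\delta_k$.
\end{itemize}
So the two values of each function differ by at most $3\gamma_N$. If the two states are equal, we let $N$ tend to infinity and see that the values are equal. If their longest common prefix has length $N<2^{k_0+1}$, the values differ by at most $3$, which is at most $(3/\gamma_{2^{k_0+1}})\,\gamma_N$. Both functions are thus well defined and Lipschitz. A real Lipschitz function on a subset of a metric space extends to the whole space with the same constant~\cite{McS34}, and we extend $\varphi_1$ and $\varphi_2$ to $X$ in this way.

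Fix $t\in[0,1]$. By construction, $\varphi_j(x^{t,n})\ge t$ exactly when the $j$-th coordinate of $y^t_n$ is $1$. Therefore
\[
x^{t,1}\xrightarrow{y^t_1}x^{t,2}\xrightarrow{y^t_2}x^{t,3}\cdots
\]
is a run at $t$. It is even the orbit of $x^{t,1}$ when ties are resolved in favour of $1$. If it converged to a periodic run, then the first letters $y^t_n$ of its states would be ultimately periodic. This contradicts Lemma~\ref{lem:sync}.
\end{proof}

\end{document}
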